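\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\J}{\mathbb{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Stable Model Reduction with A Priori Error Bounds for General Linear Quantum Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper aims to remove the quasi-balanceability hypothesis from the error theory for model reduction of linear quantum stochastic systems. Let $G$ be any asymptotically stable physically realizable system, with $H^\infty$ norm $\gamma$ and Hankel singular values $\sigma_j$. It is shown that $G$ can be approximated by an asymptotically stable physically realizable system with at most $r$ oscillators, the same fields and the same feedthrough matrix, with error at most $17\gamma^2\sum_{j>r}\sigma_j$. The construction truncates a completely passive system associated with $G$, and it coincides with quasi-balanced truncation when $G$ is completely passive. A second construction shows that the optimal error with $r$ oscillators is at most $66r\gamma^2$ times the optimal error of an unconstrained classical model with $2r$ states, and hence at most $132r\gamma^2\sum_{j>2r}\sigma_j$. The factor $r\gamma^2$ in the comparison with classical models is proved to be optimal up to an absolute constant. An example shows that symplectic transformations followed by subsystem truncation cannot achieve this comparison.
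\end{abstract}

\section{Introduction}

Linear quantum stochastic systems \cite{JNP08,NJD09} describe networks of quantum harmonic oscillators driven by bosonic fields, such as optical cavities, parametric amplifiers and linearized optomechanical devices. Their state-space matrices obey algebraic {\em physical realizability} constraints, which express the preservation of commutation relations. When a filter or a coherent controller has too many oscillators to be built, it must be replaced by a smaller system that is stable, has a similar transfer function, and again obeys these constraints. Classical reduction methods do not in general respect the last requirement.

Nurdin \cite{Nurdin14} showed that truncation of oscillators preserves physical realizability. He also obtained stability and the classical balanced truncation error bound for {\em quasi-balanceable} systems, whose Gramians satisfy $[\J_nP,Q\J_n]=0$. This class contains the completely passive systems and the systems with a pure Gaussian steady state \cite{TN15}, but it excludes generic systems. Later methods for general systems use symplectic projection. Tangential interpolation \cite{TN17} has an error bound in terms of frequency dependent subspace angles, under the assumption that the reduced model is stable. The $H^2$ method of \cite{WXZP24} requires a solution of matrix inequalities with nonlinear equality constraints, and that of \cite{BZ26} is an iterative rational Krylov method. To our knowledge, no earlier result guarantees, for every stable system, a stable physically realizable reduced model with an error bound in terms of the Hankel singular values.

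This paper gives two such results, Theorems \ref{thm:companion} and \ref{thm:repair}. Together with the lower bound in Theorem \ref{thm:lower}, the second determines the worst-case cost of physical realizability up to an absolute constant. The first construction builds on Meyer's idea of truncating normalized coprime factors \cite{Meyer90}. What is added here is that the normalized factors of any linear quantum stochastic system, active or not, define a completely passive system. The second construction uses $J$-spectral factorization. This tool and the related skew-symmetric Riccati equations were used in \cite{VP17,TVP22} to give conditions for exact realizability of a transfer function. Here we prove that the factorization exists near a realizable system and estimate the error it causes.

\section{Preliminaries}

\subsection{Notation}
Let $\imath=\sqrt{-1}$. The transpose, entrywise conjugate and conjugate transpose of a matrix are marked by $\top$, $\#$ and $\dag$, and $\Re$ is the entrywise real part. Put
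\[
\J_k=I_k\otimes\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
V_k=I_k\otimes\frac{1}{\sqrt2}\begin{bmatrix}1\\ \imath\end{bmatrix}.
\]
Then $\J_kV_k=\imath V_k$, and $[V_k\;\;V_k^\#]$ is unitary.

For a matrix function $F$, write $F^\sim(s)=F(-\bar s)^\dag$ and $F^\#(s)=F(\bar s)^\#$. A rational $F$ is {\em real} if $F^\#=F$, and {\em stable} if it is proper with all poles in the open left half plane. Its {\em order} is its McMillan degree. For a rational $F$ bounded on the imaginary axis, $[F]_+$ is its strictly proper stable part.

Let $H^2_+$ and $H^2_-$ be the Hardy spaces of the right and left half planes, and $\Pi_\pm$ the orthogonal projections onto them. The Hankel operator of $F$ is $\Gamma_F=\Pi_+F|_{H^2_-}$. Its singular values, counted with multiplicity and extended by zeros, are $\sigma_1(F)\geq\sigma_2(F)\geq\cdots$. We write $\|F\|_H=\sigma_1(F)$, so that $\|F\|_H\le\|F\|_\infty$.

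\subsection{Linear quantum stochastic systems and the reduction problem}
A system with $n$ oscillators, $m$ input fields and $\ell\le m$ output fields has the quadrature form
\[
dx(t)=Ax(t)\,dt+B\,dw(t),\qquad dy(t)=Cx(t)\,dt+D\,dw(t),
\]
where $x$, $w$, $y$ have $2n$, $2m$, $2\ell$ components and the matrices are real. We call $n$ its {\em degree}, and allow the static case $n=0$. By \cite[Theorem 1]{Nurdin14}, it is physically realizable exactly when
\begin{equation}\label{eq:pr}
A\Theta+\Theta A^\top+B\J_mB^\top=0,\quad
\Theta C^\top+B\J_mD^\top=0,\quad
D\J_mD^\top=\J_\ell
\end{equation}
hold with $\Theta=\J_n$. If they hold with any nonsingular real skew-symmetric $\Theta$, a real change of state coordinates brings $\Theta$ to $\J_n$. A physically realizable system with $A$ Hurwitz will be called {\em admissible}. The same letter denotes a system and its transfer function.

Let $\mathcal Q$ be the set of real stable $2\ell\times2m$ functions with $G\J_mG^\sim=\J_\ell$. It contains all admissible systems, by Lemma \ref{lem:identity} below. For $G\in\mathcal Q$ we always write $\gamma=\|G\|_\infty$, and note that $\gamma\ge1$. Define the optimal quantum and classical errors
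\begin{align*}
e_r(G)&=\inf\{\|G-\hat G\|_\infty:\ \hat G\text{ admissible of degree}\le r,\ \hat G(\infty)=G(\infty)\},\\
d_k(G)&=\inf\{\|G-F\|_\infty:\ F\text{ real stable of order}\le k,\ F(\infty)=G(\infty)\}.
\end{align*}
A system of degree $r$ has order at most $2r$, and the static system $G(\infty)$ is admissible. Hence
\begin{equation}\label{eq:trivial}
\sigma_{2r+1}(G)\le d_{2r}(G)\le e_r(G)\le2\gamma .
\end{equation}

\subsection{Results from classical model reduction}\label{sec:classical}
We use the following standard results \cite{Enns84,Glover84,ZDG96}. For stable $F$, the rank of $\Gamma_F$ is the order of $F$. Nehari's theorem states that $\|F\|_H=\min_{h\in H^\infty}\|F-h^\sim\|_\infty$.

Next, take a minimal real or complex realization of a stable $F$ whose Gramians are diagonal, with product $\diag(\sigma_1^2,\sigma_2^2,\ldots)$. If $k=0$ or $\sigma_k>\sigma_{k+1}$, the first $k$ states form a system with a Hurwitz state matrix. Its $H^\infty$ distance from $F$ is at most twice the sum of the distinct values among $\sigma_{k+1},\sigma_{k+2},\ldots$. By {\em truncation to at most $k$ states} we mean that $k$ is first lowered, if necessary, until it does not split a repeated value. This leaves the set of discarded values unchanged. In particular,
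\begin{equation}\label{eq:classical}
d_k(G)\le2\sum_{j>k}\sigma_j(G),\qquad \|Y\|_\infty\le2k\|Y\|_H,
\end{equation}
where $Y$ is any strictly proper stable function of order at most $k$.

\section{Physical realizability of fractional representations}

Both of our reduced models will be fractions $M^{-1}N$. This section expresses their physical realizability in terms of the pair $[M\;\;N]$. We begin with the calculation behind the usual frequency domain realizability conditions \cite{SP12}.

\begin{lemma}\label{lem:identity}
Let $F=(A,B,C,D)$ be real with $A$ Hurwitz, and let $\Sigma$ be real skew-symmetric. Let $\Theta$ be the unique solution of $A\Theta+\Theta A^\top+B\Sigma B^\top=0$. Then $\Theta$ is skew-symmetric and
\[
F\Sigma F^\sim=D\Sigma D^\top+\Psi-\Psi^\sim,\qquad
\Psi(s)=C(sI-A)^{-1}(\Theta C^\top+B\Sigma D^\top).
\]
\end{lemma}
\begin{proof}
Skew-symmetry follows from uniqueness. With $R=(sI-A)^{-1}$, the Lyapunov equation gives $RB\Sigma B^\top R^\sim=R\Theta+\Theta R^\sim$. Substitute this in the expansion of $F\Sigma F^\sim$.
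\end{proof}

From now on, $\K=\diag(-\J_\ell,\J_m)$.

\begin{lemma}\label{lem:fraction}
Let $[M\;\;N]$, with $M$ of size $2\ell\times2\ell$, have a real realization $(A_0,B_0,C_0,D_0)$ with $A_0$ Hurwitz. Partition $B_0=[B_M\;\;B_N]$ and $D_0=[D_M\;\;D_N]$. Suppose that $M^{-1}$ is stable and that, for a real skew-symmetric $\Theta$,
\begin{equation}\label{eq:graph}
A_0\Theta+\Theta A_0^\top+B_0\K B_0^\top=0,\quad
\Theta C_0^\top+B_0\K D_0^\top=0,\quad
D_0\K D_0^\top=0.
\end{equation}
Put $L=B_MD_M^{-1}$. Then the realization
\begin{equation}\label{eq:quotient}
M^{-1}N=(A_0-LC_0,\;B_N-LD_N,\;D_M^{-1}C_0,\;D_M^{-1}D_N)
\end{equation}
has a Hurwitz state matrix and satisfies (\ref{eq:pr}) with the same $\Theta$.
\end{lemma}
\begin{proof}
Formula (\ref{eq:quotient}) is obtained by applying the input $(-y,w)$ to $[M\;\;N]$, setting the output to zero, and solving for $y$. The state matrix is Hurwitz because
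\[
\det(sI-A_0+LC_0)=\det(sI-A_0)\det M(s)/\det D_M .
\]
Let $E=\Theta C_0^\top+B_0\K D_0^\top$. Replacing $(A_0,B_0)$ by $(A_0-LC_0,B_0-LD_0)$ adds $LE^\top-EL^\top+LD_0\K D_0^\top L^\top=0$ to the first equation of (\ref{eq:graph}), and $-LD_0\K D_0^\top=0$ to the second. Multiplying $C_0$ and $D_0$ on the left by $D_M^{-1}$ also preserves (\ref{eq:graph}). After these two operations $B_M=0$ and $D_M=I$, so (\ref{eq:graph}) has become (\ref{eq:pr}).
\end{proof}

\section{Model reduction by truncation of a completely passive companion}

Let $G\in\mathcal Q$. By ordinary spectral factorization \cite[Chapter 13]{ZDG96}, there is a real $M$ such that $M$ and $M^{-1}$ are stable and $M^{-1}(M^{-1})^\sim=I+GG^\sim$. The normalized coprime factors $Z=M[I\;\;G]$ satisfy
\begin{equation}\label{eq:Z}
ZZ^\sim=I,\qquad Z\K Z^\sim=M(G\J_mG^\sim-\J_\ell)M^\sim=0.
\end{equation}
Let $U$ be the block diagonal matrix with rectangular blocks $V_\ell^\#$ and $V_m$. Then $\K U=\imath U$, the matrix $[U\;\;U^\#]$ is unitary, and $2UU^\dag=I-\imath\K$. Define the {\em companion} of $G$ and its Hankel singular values by
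\[
X=\sqrt2\,ZU,\qquad \mu_j=\sigma_j(X).
\]

\begin{lemma}\label{lem:companion}
The companion is stable, $XX^\sim=I_{2\ell}$, and $\mu_j\le\sqrt2\,\sigma_j(G)$ for all $j$.
\end{lemma}
\begin{proof}
Stability is clear, and (\ref{eq:Z}) gives $XX^\sim=Z(I-\imath\K)Z^\sim=I$. Since $\Gamma_X=\sqrt2\,\Gamma_ZU$, it remains to show that $\sigma_j(Z)\le\sigma_j(G)$. This is a classical property of normalized factors, and we include a proof.

Multiplication by $Z^\sim$ is an isometry, so $\mathcal S=Z^\sim H^2_-$ is a closed subspace of $H^2_-$. For $y\in H^2_+$ put $\eta_\pm=\Pi_\pm M^\sim y$. Then
\[
\Gamma_Z^*y=\Pi_-Z^\sim y=
\begin{bmatrix}0\\ \Gamma_G^*\eta_+\end{bmatrix}+
\begin{bmatrix}\eta_-\\ G^\sim\eta_-\end{bmatrix}.
\]
The last vector equals $Z^\sim(M^{-1})^\sim\eta_-$ and lies in $\mathcal S$. The left side is orthogonal to $\mathcal S$, since $\langle\Pi_-Z^\sim y,Z^\sim h\rangle=\langle y,h\rangle=0$ for $h\in H^2_-$. Thus $\Gamma_Z^*y$ is the orthogonal projection of $(0,\Gamma_G^*\Pi_+M^\sim y)$ onto $\mathcal S^\perp$. As $\|M\|_\infty\le1$, the operator $\Gamma_Z^*$ is $\Gamma_G^*$ multiplied on both sides by contractions.
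\end{proof}

Choose a minimal realization of $X$ with controllability Gramian $I$ and observability Gramian $\diag(\mu_1^2,\mu_2^2,\ldots)$. The Hermitian version of the calculation in Lemma \ref{lem:identity}, with $XX^\sim=I$ and observability, shows that its matrices satisfy
\begin{equation}\label{eq:passive}
\mathsf A+\mathsf A^\dag+\mathsf B\mathsf B^\dag=0,\qquad
\mathsf C^\dag+\mathsf B\mathsf D^\dag=0,\qquad
\mathsf D\mathsf D^\dag=I.
\end{equation}
These are the realizability equations, in complex form, of a completely passive system \cite{GZ15} with $m+\ell$ input fields and $2\ell$ retained output fields. As in \cite{Nurdin14}, they are inherited by leading subsystems. The reduction procedure is now as follows.
\begin{enumerate}
\item Truncate $X$ to at most $r$ states. Denote the result by $X_r=(\mathsf A,\mathsf B,\mathsf C,\mathsf D)$ and its number of states by $k$.
\item Form the real system $Z_r=[M_r\;\;N_r]$ with matrices
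\begin{equation}\label{eq:real}
\begin{aligned}
A_0&=2\Re\{V_k\mathsf AV_k^\dag\},& B_0&=2\Re\{V_k\mathsf BU^\dag\},\\
C_0&=\sqrt2\,\Re\{\mathsf CV_k^\dag\},& D_0&=\sqrt2\,\Re\{\mathsf DU^\dag\}.
\end{aligned}
\end{equation}
\item Let $G_r=M_r^{-1}N_r$, realized by (\ref{eq:quotient}).
\end{enumerate}

\begin{theorem}\label{thm:companion}
Let $G\in\mathcal Q$, in particular any admissible system, and let $r\ge0$. Put $\rho=\sqrt{1+\gamma^2}$, and let $\delta$ be twice the sum of the distinct values among $\mu_{r+1},\mu_{r+2},\ldots$. Then the following hold.
\begin{enumerate}
\item If $\rho\delta<1$, then $G_r$ is admissible of degree at most $r$, $G_r(\infty)=G(\infty)$, and
\[
\|G-G_r\|_\infty\le\frac{\rho^2\delta}{1-\rho\delta}.
\]
\item Let $\hat G=G_r$ if $\rho\delta\le2/3$, and $\hat G=G(\infty)$ otherwise. In all cases,
\begin{equation}\label{eq:main1}
e_r(G)\le\|G-\hat G\|_\infty\le6(1+\gamma^2)\sum_{j>r}\mu_j\le17\gamma^2\sum_{j>r}\sigma_j(G).
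\end{equation}
\item If $G$ is an admissible completely passive system, then $\mu_j=\sigma_{2j-1}(G)=\sigma_{2j}(G)$. For every value of $\delta$, $G_r$ is the quasi-balanced truncation of \cite{Nurdin14}, and $\|G-G_r\|_\infty\le\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:companion}.
\end{proof}

Points 1 and 2 require neither minimality nor any relation between the Gramians of $G$. Their constants do not depend on $n$, $m$, $\ell$, $r$ or the stability margin. The computation consists of one spectral factorization, that is, one standard Riccati equation, and one balanced truncation. Point 3 shows that nothing is lost on completely passive systems.

The last sum in (\ref{eq:main1}) starts at $r+1$, although a system of degree $r$ has $2r$ state variables. This makes little difference when the $\sigma_j$ decay polynomially, but it matters when they decay quickly. The next section gives a bound whose sum starts at $2r+1$.

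\section{Restoring physical realizability of a classical reduced model}

Let $F=(A_1,B_1,C_1,D)$ be a classical approximation of $G$ with $2r$ states and $D=G(\infty)$. We seek a function
\[
W(s)=I+C_1(sI-A_1)^{-1}L\qquad\text{with}\qquad W\J_\ell W^\sim=F\J_mF^\sim .
\]
Since $W$ and $F$ share the pair $(C_1,A_1)$, the fraction $W^{-1}F$ needs no new states. For the pair $[W\;\;F]$, equations (\ref{eq:graph}) reduce to
\begin{equation}\label{eq:riccati}
A_1\Theta+\Theta A_1^\top+B_1\J_mB_1^\top=L\J_\ell L^\top,\qquad
\Theta C_1^\top+B_1\J_mD^\top=L\J_\ell .
\end{equation}
The state variables of $W^{-1}F$ can be grouped into $r$ oscillators if $\Theta$ is nonsingular. The next lemma shows that, for $m>\ell$, an arbitrarily small change of $F$ ensures this.

\begin{lemma}\label{lem:generic}
Let $m>\ell$ and fix $D$. The real triples $(A_1,B_1,C_1)$ with $2r$ states for which (\ref{eq:riccati}) has a real solution $(L,\Theta)$, with $\Theta$ skew-symmetric and singular, form a set with empty interior.
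\end{lemma}
\begin{proof}
See Appendix \ref{app:generic}.
\end{proof}

\begin{theorem}\label{thm:repair}
Let $G\in\mathcal Q$, in particular any admissible system, and let $r\ge1$. Then the following hold.
\begin{enumerate}
\item Let $F$ be real and stable of order at most $2r$, with $F(\infty)=G(\infty)$ and $\|G-F\|_\infty<\epsilon\le1/(33r\gamma)$. Then there is an admissible $\hat G$ of degree at most $r$ with $\hat G(\infty)=G(\infty)$ and $\|G-\hat G\|_\infty\le35r\gamma^2\epsilon$.
\item With no smallness assumption,
\begin{equation}\label{eq:main2}
d_{2r}(G)\le e_r(G)\le66r\gamma^2\,d_{2r}(G)\le132r\gamma^2\sum_{j>2r}\sigma_j(G).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:repair}.
\end{proof}

The proof computes $W$ by a contraction, starting from a model $F$ produced by any classical method. The two theorems complement each other. If $\sigma_j(G)\le cj^{-a}$ with $a>1$, then (\ref{eq:main1}) gives $e_r(G)\le17c\gamma^2r^{1-a}/(a-1)$, the same power of $r$ as the classical bound (\ref{eq:classical}). If $\sigma_j(G)\le c\theta^j$ with $0<\theta<1$, then (\ref{eq:main2}) gives $e_r(G)\le132c\gamma^2r\theta^{2r+1}/(1-\theta)$, the same exponential rate as the classical bound.

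\section{Lower bounds and a limitation of subsystem truncation}

We now show that the factor $r\gamma^2$ in Theorem \ref{thm:repair} comes from the realizability constraints and cannot be avoided by another method.

\begin{theorem}\label{thm:lower}
For every $r\ge3$ and $\gamma_0\ge2$ there is an admissible $G$ of degree at most $2r$, with $m=3$, $\ell=1$ and $\|G\|_\infty\le\gamma_0$, such that
\begin{equation}\label{eq:lower}
e_r(G)>\frac{r\gamma_0^2}{25}\,d_{2r}(G)\ge\frac{\gamma_0^2}{50}\sum_{j>2r}\sigma_j(G)>0.
\end{equation}
Consequently, with the supremum taken over admissible systems with $\|G\|_\infty\le\gamma_0$ and $d_{2r}(G)>0$,
\[
\frac{1}{25}\,r\gamma_0^2\;\le\;\sup_G\frac{e_r(G)}{d_{2r}(G)}\;\le\;66\,r\gamma_0^2 .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

For quasi-balanceable systems, \cite[Theorem 11]{Nurdin14} bounds the error by an absolute multiple of $\sum_{j>2r}\sigma_j(G)$, and on that class it remains preferable to (\ref{eq:main2}). By (\ref{eq:lower}), no such bound holds for general systems: the multiple must grow at least as $\gamma^2$.

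Our constructions go beyond truncating oscillators of the given system after a symplectic transformation, which is the form of the reduced models in \cite{Nurdin14,TN17,WXZP24,BZ26}. The following example shows that this is necessary for (\ref{eq:main2}).

\begin{example}
Consider the admissible system of degree two
\begin{align*}
dq_1&=-q_1dt+dw_3,& dp_1&=-3p_1dt-dw_2+4dw_4,\\
dq_2&=-2q_2dt+dw_5,& dp_2&=-3p_2dt-dw_2+5dw_6,\\
dy_1&=(q_1+q_2)dt+dw_1,& dy_2&=dw_2 .
\end{align*}
Its transfer function $G$ has order two, so $e_1(G)=0$ by Theorem \ref{thm:repair}. Explicitly, for $\tau>0$ the system
\begin{align*}
dx_1&=-x_1dt+\tau\,dw_2+dw_3-3\tau\,dw_6,& dy_1&=(x_1+x_2)dt+dw_1,\\
dx_2&=-2x_2dt-\tau\,dw_2+dw_5,& dy_2&=dw_2
\end{align*}
satisfies (\ref{eq:pr}) with $\Theta=\tau\J_1$. It is therefore a single oscillator with canonical variables $x/\sqrt\tau$, and its error is $O(\tau)$.

In contrast, the errors of all stable truncations of $G$ to one oscillator are bounded away from zero. Order the state as $(q_1,q_2,p_1,p_2)$, so that $\Theta=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ and $A=\diag(A_q,-3I)$ with $A_q=\diag(-1,-2)$. If $T$ consists of the two retained rows of a symplectic transformation, the truncation has
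\[
\hat A=TA\Theta T^\top(T\Theta T^\top)^{-1},\qquad \hat B=TB.
\]
Multiplying $T$ on the left by an invertible matrix amounts to a similarity of the reduced model.

Suppose that a sequence of stable truncations converges to $G$ in $H^\infty$. Minimal realizations of a fixed order can be chosen locally as continuous functions of the transfer function, for instance by applying the Ho--Kalman construction \cite{HK66} to its Taylor coefficients at $s=1$. After similarities we thus have $\hat A\to A_q$ and $\hat B\to[I\;\;0]B$. Since $B$ has full row rank, $T\to[I\;\;0]$. A further similarity tending to the identity gives $T=[I\;\;E]$, with $T\Theta T^\top=E^\top-E$ invertible. The formula for $\hat A$ becomes
\[
(\hat A-A_q)(E^\top-E)=(A_q+3I)E=\diag(2,1)E .
\]
As $E\ne0$, taking norms gives $\|\hat A-A_q\|\ge1/2$, a contradiction.
\end{example}

\section{Conclusion}
Every asymptotically stable linear quantum stochastic system has stable, physically realizable reduced models whose errors are bounded in terms of its gain and Hankel singular values, with no additional noise fields. One construction truncates a completely passive companion and has constants independent of all dimensions. The other corrects an arbitrary classical reduced model. The worst-case ratio of the optimal quantum and classical errors was shown to be of order $r\gamma^2$.

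Two questions are not settled here. Theorem \ref{thm:lower} shows that the factor $r$ is needed in the comparison with $d_{2r}(G)$, but not that it is needed in the last bound of (\ref{eq:main2}). It also does not decide whether the factor $\gamma^2$ is needed in (\ref{eq:main1}), where the sum is longer.

\appendix
\section*{Appendices}

\section{Proof of Theorem \ref{thm:companion}}\label{app:companion}

{\bf Point 1.} Since $[V_k\;\;V_k^\#]$ is unitary, $A_0$ is unitarily similar to $\diag(\mathsf A,\mathsf A^\#)$. It is Hurwitz by Section \ref{sec:classical}. Using also that $[U\;\;U^\#]$ is unitary, we have
\[
Z_r=\tfrac1{\sqrt2}[X_r\;\;X_r^\#][U\;\;U^\#]^\dag,\qquad
Z=\tfrac1{\sqrt2}[X\;\;X^\#][U\;\;U^\#]^\dag .
\]
Hence $D_0=Z(\infty)$ and
\begin{equation}\label{eq:Zerror}
\|Z-Z_r\|_\infty\le\|X-X_r\|_\infty\le\delta .
\end{equation}

The truncated matrices satisfy (\ref{eq:passive}). Because $U^\dag U=I$ and $U^\top U=0$, definition (\ref{eq:real}) gives
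\[
A_0+A_0^\top+B_0B_0^\top=0,\qquad C_0^\top+B_0D_0^\top=0.
\]
From $\J_kV_k=\imath V_k$, $V_k^\dag\J_k=\imath V_k^\dag$ and $U^\dag\K=\imath U^\dag$ we get $\J_kA_0=A_0\J_k$ and $\J_kB_0=B_0\K$. Multiplying the two displayed equations on the left by $\J_k$ therefore gives the first two equations of (\ref{eq:graph}) with $\Theta=\J_k$. The third is (\ref{eq:Z}) at $s=\infty$.

Now $\|M^{-1}\|_\infty=\rho$ and $M_r=M(I-M^{-1}(M-M_r))$. If $\rho\delta<1$, then (\ref{eq:Zerror}) and the Neumann series show that $M_r^{-1}$ is stable, with norm at most $\rho/(1-\rho\delta)$. By Lemma \ref{lem:fraction}, $G_r$ is admissible of degree $k\le r$. Its feedthrough is $G(\infty)$ because $D_0=Z(\infty)$. Finally, $Z\left[\begin{smallmatrix}G\\-I\end{smallmatrix}\right]=0$, so
\[
G-G_r=M_r^{-1}(Z_r-Z)\begin{bmatrix}G\\-I\end{bmatrix}.
\]
The last factor has norm $\rho$, and the bound follows.

{\bf Point 2.} If $\rho\delta\le2/3$, Point 1 gives an error of at most $3\rho^2\delta$. Otherwise the error of the static system is at most $2\gamma<2\rho<3\rho^2\delta$. Now use $\delta\le2\sum_{j>r}\mu_j$, Lemma \ref{lem:companion}, $\rho^2\le2\gamma^2$ and $12\sqrt2<17$.

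{\bf Point 3.} A completely passive system does not mix annihilation and creation operators, so $G\J_m=\J_\ell G$. Hence $GG^\sim=I$. The factor $M$ is unique up to a constant orthogonal left factor, which affects neither $\mu_j$ nor $G_r$, so we may take $M=I/\sqrt2$. With $g=V_\ell^\dag GV_m$,
\[
G=V_\ell\,g\,V_m^\dag+V_\ell^\#g^\#V_m^\top,\qquad X=[V_\ell^\#\;\;V_\ell\,g].
\]
Thus $\mu_j=\sigma_j(g)$, and $G$ is unitarily equivalent to $\diag(g,g^\#)$, which has each of these values twice. Truncating $X$ replaces $g$ by its truncation $g_r$ and keeps the constant block. So $M_r=I/\sqrt2$ and $G_r=V_\ell\,g_rV_m^\dag+V_\ell^\#g_r^\#V_m^\top$. This is the truncation of $G$ in canonical coordinates with $P=I$ and $Q=\diag(\mu_1^2I_2,\mu_2^2I_2,\ldots)$, as in \cite[Theorem 13]{Nurdin14}. Its error is $\|g-g_r\|_\infty\le\delta$. \hfill$\Box$

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}

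Put $k=2r$. The second equation of (\ref{eq:riccati}) determines $L$ from $(\Theta,B_1,C_1)$, and we eliminate $L$ in this way. A singular skew-symmetric matrix of even size has corank $c\ge2$. For each such $c$, let $\mathcal W_c$ be the semialgebraic set of solutions $(\Theta,A_1,B_1,C_1)$ with $\Theta$ of corank $c$. We bound its dimension by choosing the matrices in turn.

The skew-symmetric matrices of corank $c$ form a manifold of dimension $a=\binom k2-\binom c2$. Fix one, and take independent vectors $u,v\in\ker\Theta$. Multiplying the first equation of (\ref{eq:riccati}) by $u^\top$ on the left and $v$ on the right, and using the second, gives
\[
u^\top B_1\Omega B_1^\top v=0,\qquad \Omega=\J_m-\J_mD^\top\J_\ell D\J_m^\top .
\]
The term subtracted from $\J_m$ has rank at most $2\ell<2m$, so $\Omega\neq0$. The vectors $B_1^\top u$ and $B_1^\top v$ can be prescribed independently, so this is a nontrivial polynomial equation. It confines $B_1$ to a set of dimension at most $2km-1$. The matrix $C_1$ contributes at most $2k\ell$ dimensions.

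For fixed $(\Theta,B_1,C_1)$, the first equation prescribes $A_1\Theta+\Theta A_1^\top$. This linear function of $A_1$ has rank $a$: in coordinates with $\Theta=\diag(\J_{(k-c)/2},0)$, its range consists of the skew-symmetric matrices with zero lower right $c\times c$ block. Hence $A_1$ contributes at most $k^2-a$ dimensions.

Altogether $\dim\mathcal W_c\le k^2+2km+2k\ell-1$. Projection does not increase the dimension of a semialgebraic set \cite[Section 2.8]{BCR98}. The triples in question thus form a finite union of semialgebraic sets of positive codimension, which has empty interior. \hfill$\Box$

\section{Proof of Theorem \ref{thm:repair}}\label{app:repair}

{\bf Part A: Preparation.} Realize $F$ as $(A_1,B_1,C_1,D)$ with exactly $2r$ states and $A_1$ Hurwitz, adding decoupled states if needed. The Hurwitz property and the inequality $\|G-F\|_\infty<\epsilon$ are open conditions, and observable triples are open and dense. After a small perturbation we may therefore assume that $(C_1,A_1)$ is observable and, if $m>\ell$, that the triple lies outside the set in Lemma \ref{lem:generic}.

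Let $\mathcal Y$ be the finite-dimensional real space of functions $C_1(sI-A_1)^{-1}L$ with $L\in\mathbb R^{2r\times2\ell}$, normed by $\|\cdot\|_H$. By Lemma \ref{lem:identity}, $F\J_mF^\sim-\J_\ell=\Psi-\Psi^\sim$ with $\Psi\in\mathcal Y$. Since $G\J_mG^\sim=\J_\ell$,
\[
\|\Psi\|_H\le\|F\J_mF^\sim-G\J_mG^\sim\|_\infty\le\epsilon(2\gamma+\epsilon)\le\eta,
\qquad \eta:=\tfrac{67}{33}\gamma\epsilon .
\]
The hypothesis on $\epsilon$ gives $16r\eta\le1072/1089<1$.

{\bf Part B: Factorization.} For $Y\in\mathcal Y$, Lemma \ref{lem:identity} shows that $[Y\J_\ell Y^\sim]_+\in\mathcal Y$ and
\begin{equation}\label{eq:split}
Y\J_\ell Y^\sim=[Y\J_\ell Y^\sim]_+-[Y\J_\ell Y^\sim]_+^\sim .
\end{equation}
Thus $\mathcal T(Y)=(\Psi-[Y\J_\ell Y^\sim]_+)\J_\ell^{-1}$ maps $\mathcal Y$ into itself. For $Y_1,Y_2\in\mathcal Y$, multiplication by $\J_\ell Y_2^\sim$ preserves $H^2_-$. By (\ref{eq:classical}),
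\[
\|Y_1\J_\ell Y_2^\sim\|_H\le\|Y_1\|_H\|Y_2\|_\infty\le4r\|Y_1\|_H\|Y_2\|_H .
\]
On the ball $\|Y\|_H\le2\eta$ it follows that $\|\mathcal T(Y)\|_H\le\eta+16r\eta^2\le2\eta$, and that $\mathcal T$ has Lipschitz constant at most $16r\eta<1$. So $\mathcal T$ has a fixed point $Y=C_1(sI-A_1)^{-1}L$ in this ball.

Put $W=I+Y$. The fixed point equation and (\ref{eq:split}) give
\[
W\J_\ell W^\sim=\J_\ell+\Psi-\Psi^\sim=F\J_mF^\sim .
\]
Moreover $\|Y\|_\infty\le8r\eta<1/2$, so $W^{-1}$ is stable with norm at most $2$. The function $\hat G=W^{-1}F$ has feedthrough $D$, and $G-\hat G=W^{-1}(YG+G-F)$. Therefore
\[
\|G-\hat G\|_\infty\le2(8r\eta\gamma+\epsilon)=\left(\tfrac{1072}{33}r\gamma^2+2\right)\epsilon\le35r\gamma^2\epsilon .
\]

{\bf Part C: Physical realizability.} The pair $[W\;\;F]$ has the realization $(A_1,[L\;\;B_1],C_1,[I\;\;D])$ and satisfies $[W\;\;F]\K[W\;\;F]^\sim=0$. Apply Lemma \ref{lem:identity} with $\Sigma=\K$. The constant and stable parts must vanish separately, and observability then gives (\ref{eq:graph}), that is, (\ref{eq:riccati}). By Lemma \ref{lem:fraction}, $\hat G$ has a realization $(\hat A,\hat B,\hat C,D)$ with $\hat A$ Hurwitz that satisfies (\ref{eq:pr}) with this $\Theta$.

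If $m>\ell$, then $\Theta$ is nonsingular by Part A, and $\hat G$ is admissible of degree $r$. If $m=\ell$, choose coordinates with $\Theta=\diag(\J_k,0)$, where $k\le r$, and partition the matrices accordingly. Since $D$ is invertible, the second equation of (\ref{eq:pr}) gives $\hat B_2=0$. The first then gives $\hat A_{21}=0$. So $(\hat A_{11},\hat B_1,\hat C_1,D)$ is an admissible system of degree $k$ with transfer function $\hat G$. This proves Point 1.

For Point 2, if $d_{2r}(G)<1/(33r\gamma)$, let $\epsilon$ decrease to $d_{2r}(G)$ in Point 1. Otherwise $e_r(G)\le2\gamma\le66r\gamma^2d_{2r}(G)$. The remaining inequalities are (\ref{eq:trivial}) and (\ref{eq:classical}). \hfill$\Box$

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

{\bf Part A: A family in $\mathcal Q$.} Let $\nu=\lfloor2r/3\rfloor$. For $r\ge3$ we have $\nu\ge2$ and $\nu-1\ge r/4$. We use widely separated poles, as in the classical examples for tightness of the balanced truncation bound \cite{ZDG96}. For $\kappa>1$ put $s_j=\kappa^j$ and
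\[
v(s)=\sum_{j=1}^\nu\frac{s_j}{s+s_j},\qquad
\vartheta(s)=\prod_{j=1}^\nu\frac{s-s_j}{s+s_j},\qquad
\psi(s)=\vartheta(s)^2\left(\frac{s-1}{s+1}\right)^{2r-3\nu}.
\]
The functions $\vartheta$ and $\psi$ are stable and all-pass, of orders $\nu$ and $2r-\nu$.

Let $\alpha=v(s_1)-v(s_\nu)$ and $\beta=\|v-v^\sim\|_\infty$. As $\kappa\to\infty$, $\alpha\to\nu-1$. Also
\[
|(v-v^\sim)(\imath\omega)|=\sum_{j=1}^\nu\frac{2s_j|\omega|}{s_j^2+\omega^2}.
\]
Each term has maximum $1$, and at any $\omega$ all but at most one are bounded by $2\kappa^{-1/2}$. Hence $\beta\to1$. Since $(\nu-1)/6\ge r/24$, we can fix $\kappa$ large and $\lambda\in[1,\gamma_0/\sqrt2)$ near the upper endpoint so that
\begin{equation}\label{eq:choice}
\frac{\lambda^2\alpha}{3\beta}>\frac{r\gamma_0^2}{25}.
\end{equation}

Define a bounded linear functional on scalar $L^\infty$ by
\[
\Lambda(f)=\frac1{2\pi}\int_{-\infty}^\infty f(\imath\omega)
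\left(\frac1{s_1-\imath\omega}-\frac1{s_\nu-\imath\omega}\right)d\omega .
\]
Its kernel is $O(\omega^{-2})$, and Cauchy's formula gives
\begin{equation}\label{eq:Lambda}
\Lambda(h)=h(s_1)-h(s_\nu),\qquad \Lambda(h^\sim)=0\qquad(h\in H^\infty).
\end{equation}
Fix $\xi\in(0,1]$ with $\xi\|\Lambda\|\le1/\lambda$. For $\tau\ge0$ set $f_\tau=\tau\psi(v-v^\sim+\lambda\tau vv^\sim)$ and
\[
G_\tau=\begin{bmatrix}
\lambda(1+\lambda\tau v)&0&\lambda\psi&0&0&0\\
0&\lambda^{-1}(1-\lambda\tau v)&0&f_\tau&0&\xi\vartheta
\end{bmatrix}.
\]
The zeros of $\psi$ cancel the poles of $v^\sim$, so $G_\tau$ is stable. The diagonal entries of $G_\tau\J_3G_\tau^\sim$ vanish, and its $(1,2)$ entry is
\[
(1+\lambda\tau v)(1-\lambda\tau v^\sim)+\lambda\tau(v^\sim-v+\lambda\tau vv^\sim)=1.
\]
Thus $G_\tau\in\mathcal Q$. Its rows have common denominators of degrees $2r-\nu$ and $2r$, so its order is at most $4r$. Also $\|G_0\|_\infty=\sqrt2\lambda<\gamma_0$.

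Deleting the strictly proper entry $f_\tau$ leaves rows of orders $2r-\nu$ and $\nu$. Consequently
\begin{equation}\label{eq:dupper}
d_{2r}(G_\tau)\le\|f_\tau\|_\infty=\beta\tau+O(\tau^2).
\end{equation}

{\bf Part B: The error of admissible models.} We claim that
\begin{equation}\label{eq:elower}
\liminf_{\tau\downarrow0}\frac{e_r(G_\tau)}{\tau}\ge\frac{\lambda^2\alpha}{3}.
\end{equation}
Suppose that, along a sequence $\tau\downarrow0$, there are admissible systems $\hat G$ of degree at most $r$ such that $\Delta=(G_\tau-\hat G)/\tau$ satisfies $\|\Delta\|_\infty\le b$ for a fixed $b$. We must show that $b\ge\lambda^2\alpha/3$. All $O(\cdot)$ estimates below are in norm, along this sequence.

We first use the restriction on the order. The operator $\Gamma_{G_0}$ has rank exactly $2r$. The operator $\Gamma_{\hat G}$ has rank at most $2r$ and equals $\Gamma_{G_0}+O(\tau)$. Split the domain as $(\ker\Gamma_{G_0})^\perp\oplus\ker\Gamma_{G_0}$ and the target as $\mathrm{ran}\,\Gamma_{G_0}\oplus(\mathrm{ran}\,\Gamma_{G_0})^\perp$, and let $H_{ij}$ be the blocks of $\Gamma_{\hat G}$. For small $\tau$ the $2r\times2r$ block $H_{11}$ has a uniformly bounded inverse, and the other blocks are $O(\tau)$. The rank condition forces
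\[
H_{22}=H_{21}H_{11}^{-1}H_{12}=O(\tau^2).
\]
Inputs supported in the fourth component lie in $\ker\Gamma_{G_0}$. Outputs $(0,\vartheta y)$ with $y\in H^2_+$ are orthogonal to $\mathrm{ran}\,\Gamma_{G_0}$, because $\vartheta^\sim$ times the second row of $G_0$ maps $H^2_-$ into $H^2_-$. Testing $H_{22}$ on these vectors gives $\|\vartheta^\sim\hat G_{24}\|_H=O(\tau^2)$.

By Nehari's theorem, $\vartheta\hat G_{24}^\sim=h+O(\tau^2)$ for some $h\in H^\infty$ depending on $\tau$. The function $\psi/\vartheta$ is stable and vanishes at $s_1$ and $s_\nu$. Multiplying by it and using (\ref{eq:Lambda}), we obtain $\Lambda(\psi\hat G_{24}^\sim)=O(\tau^2)$. Since
\[
\psi\Delta_{24}^\sim=v^\sim-v-\tau^{-1}\psi\hat G_{24}^\sim+O(\tau),
\]
it follows that
\begin{equation}\label{eq:fourth}
\Lambda(\psi\Delta_{24}^\sim)=-\alpha+O(\tau).
\end{equation}

We next use physical realizability. Both $G_\tau$ and $\hat G$ belong to $\mathcal Q$, so $\Delta\J_3G_\tau^\sim+G_\tau\J_3\Delta^\sim=\tau\Delta\J_3\Delta^\sim$. Replacing $G_\tau$ by $G_0+O(\tau)$ and taking the $(1,2)$ entry gives
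\[
\lambda^{-1}\Delta_{11}+\xi\vartheta^\sim\Delta_{15}+\lambda\Delta_{22}^\sim+\lambda\psi\Delta_{24}^\sim=O(\tau).
\]
Apply $\Lambda$. By (\ref{eq:Lambda}), the first term contributes at most $2b/\lambda$ in modulus and the third contributes zero. The second contributes at most $b/\lambda$, by the choice of $\xi$. With (\ref{eq:fourth}) we get $\lambda\alpha\le3b/\lambda+O(\tau)$, which proves (\ref{eq:elower}).

{\bf Part C: Passage to an admissible system.} By (\ref{eq:choice}), (\ref{eq:dupper}) and (\ref{eq:elower}), we can fix a small $\tau>0$ such that
\[
\|G_\tau\|_\infty<\gamma_0,\qquad e_r(G_\tau)>\frac{r\gamma_0^2}{25}\,d_{2r}(G_\tau).
\]
Since $d_{4r}(G_\tau)=0$, Theorem \ref{thm:repair} gives $e_{2r}(G_\tau)=0$. Thus $G_\tau$ is an $H^\infty$ limit of admissible systems of degree at most $2r$ with the same feedthrough. For fixed feedthrough, $e_r$ and $d_{2r}$ are distances to fixed sets and are continuous. Both strict inequalities therefore hold for one such admissible system $G$.

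This $G$ has order at most $4r$, so
\[
\sum_{j>2r}\sigma_j(G)\le2r\,\sigma_{2r+1}(G)\le2r\,d_{2r}(G).
\]
The sum is positive by (\ref{eq:main2}), because $e_r(G)>0$. This proves (\ref{eq:lower}). The bounds on the supremum follow from (\ref{eq:lower}) and (\ref{eq:main2}). \hfill$\Box$

\end{document}
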